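\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\msf}{\mathsf}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

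\title{Vertex functions of all zero-dimensional\\ Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quasimap vertex function of every zero-dimensional Nakajima quiver variety is an explicit product of $q$-binomial functions indexed by real roots. The quiver, the framing and the stability chamber are arbitrary. The formula follows from a transformation law for vertex functions under reflection functors, which holds in every dimension and needs no hypothesis on torus fixed points.

We also prove that the torus fixed point of the mirror Coulomb branch is nonsingular, and that its cotangent weights give the arguments of the $q$-binomials. This settles two conjectures of Dinkins, Krylov, and Lance. As an application, we prove Okada's $(q,t)$-hook formula for all $d$-complete posets.
\end{abstract}

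\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Vertex functions and 3d mirror symmetry}

The vertex function of a Nakajima quiver variety $\mc M$ is a $K$-theoretic count of quasimaps from $\PP^1$ to $\mc M$ \cite{Oko}. It depends on the presentation of $\mc M$ as a quotient, and it is a nontrivial series even when $\mc M$ is a point. Dinkins and Smirnov \cite{DS1} predicted that in this case it is a product of $q$-binomial functions
\[
F(z)=\prod_{r\geq0}\frac{1-\hbar zq^r}{1-zq^r},
\]
whose arguments are half of the weights at the fixed point of the 3d mirror dual variety.

Such formulas were proved in type $A$ in \cite{DS2,BD}. Dinkins and Jang \cite{DJ} proved one in type $D$ with a single minuscule framing, using Macdonald polynomials. Dinkins, Krylov, and Lance then conjectured a formula for all quivers without loops and positive stability \cite[Conjecture 1.5]{DKL}, and obtained further cases by taking slant sums of known ones. They also report work in progress of Nakajima, Okounkov, and Zhou which proves the conjecture in types $ADE$. Here we prove it in general.

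\subsection{Zero-dimensional varieties}

Let $Q$ be any finite quiver, with dimension and framing vectors $\msf v$ and $\msf w$. Put $\mu=\sum_j\msf w_j\omega_j-\sum_j\msf v_j\alpha_j$, and let $\Phi^+_\mu$ be the set of positive real roots $\alpha$ for which $m_\alpha:=-(\mu,\alpha)$ is positive. Write $\kappa=q/\hbar$. As in \cite{DJ}, we set $e^{\alpha_j}=\kappa^{a_j}z_j$ with $a_j=\msf v_j-\sum_{e:j\to k}\msf v_k$, and we denote the normalized vertex function by $\msf V(z)$.

\begin{theorem}[Theorem~\ref{thm:product}]\label{intro1}
If $\mc M(\msf v,\msf w)$ is nonempty and zero-dimensional, then for the positive stability condition
\[
\msf V(z)=\prod_{\alpha\in\Phi^+_\mu}\ \prod_{s=0}^{m_\alpha-1}F(\kappa^{-s}e^\alpha).
\]
A similar product formula holds in every other stability chamber.
\end{theorem}

For a single minuscule framing in type $D$ every $m_\alpha$ equals $1$, and we recover the main theorem of \cite{DJ}.

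\subsection{Reflection functors}

Theorem~\ref{intro1} comes from a statement about all quiver varieties. A reflection functor \cite{Ma,N2} identifies $\mc M_\theta(\msf v,\msf w)$ with $\mc M_{s_i\theta}(\msf v',\msf w)$, where $\msf v'$ corresponds to $s_i\mu$. It does not identify their quasimap spaces. Let $\VV_{\theta,\msf v}(y)$ be the vertex function in the rescaled K\"ahler variables $y$ of Section~\ref{sec:vertex}, and put
\begin{equation}\label{eq:E}
E_m(y)=\prod_{s=0}^{m-1}F(\kappa^{m/2-s}y),\qquad E_{-m}(y)=E_m(y)^{-1}\qquad(m\geq0).
\end{equation}

\begin{theorem}[Theorem~\ref{thm:reflection}]\label{intro2}
For every nonempty quiver variety and every vertex $i$ without loops,
\[
\VV_{\theta,\msf v}(y)=E_{-(\mu,\alpha_i)}\big(y_i^{\sgn\theta_i}\big)\cdot s_i\VV_{s_i\theta,\msf v'}(y).
\]
\end{theorem}

For the quiver with one vertex and no arrows, this is a known transformation of multiple basic hypergeometric series \cite{LSW,HLNR}, interpreted as wall-crossing in \cite{OS,Y}. The idea of applying a one-vertex identity at a single node of a larger quiver appears in work on Seiberg duality \cite{BPZ,Z,HZ}, where it is applied to sums over isolated fixed points. For a general Nakajima variety the fixed quasimaps are not isolated, and the usual summands take the form $0/0$.

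We therefore lift the one-vertex identity to the equivariant $K$-theory of a subvariety of the cotangent bundle of a Grassmannian. That subvariety is paved by affine spaces, so the lifted identity can be checked at generic equivariant parameters. The rest of the quiver then enters through a linear operator which is the same before and after the reflection.

\subsection{Consequences}

To read Theorem~\ref{intro1} as mirror symmetry one needs the tangent space of the Coulomb branch $\mc M^!$. Its smoothness at the fixed point and its character there are the content of \cite[Conjecture 1.7]{DKL}, which is proved in \cite{DKL} in finite type by means of the affine Grassmannian. We prove it for all quivers by constructing a reflection on the Coulomb side.

\begin{theorem}[Theorem~\ref{thm:coulomb}]
Under the hypothesis of Theorem~\ref{intro1}, $\mc M^!$ is nonsingular at any torus fixed point, and the cotangent space there has character
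\[
\sum_{\alpha\in\Phi_\mu^+}\ \sum_{s=0}^{m_\alpha-1}\big(\kappa^{-s}e^\alpha+\kappa^{s+1}e^{-\alpha}\big).
\]
\end{theorem}

There is exactly one fixed point by the Hikita theorem of the preprint \cite{OAI}. We quote this fact, and none of our proofs use it.

Theorem~\ref{intro1} also has a combinatorial consequence. Okada \cite{Oka} conjectured a $(q,t)$-deformation of the hook formula for $d$-complete posets and proved it for shapes and shifted shapes. Ishikawa \cite{I} proved it for birds and banners.

\begin{theorem}[Theorem~\ref{thm:okada}]
Okada's $(q,t)$-hook formula holds for every connected $d$-complete poset.
\end{theorem}

\subsection{Future directions}

The conjecture of \cite{DS1} also concerns limits of vertex functions at isolated fixed points of quiver varieties of positive dimension. These limits are vertex functions of zero-dimensional quiver varieties (see \cite[Section 1]{DKL}), so Theorem~\ref{intro1} factorizes them. Matching the factors with weights on a \emph{resolved} Coulomb branch is reduced in \cite{DKL} to the case treated here together with a conjecture of Hilburn. We do not address that conjecture.

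\subsection{Outline}

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:series} proves the one-vertex identity. Section~\ref{sec:stable} describes reflection functors. Section~\ref{sec:vertex} gives a localization formula and states the reflection law. Section~\ref{sec:zero} derives the product formula and Okada's formula, and states the result on Coulomb branches. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the two main proofs.

\section{Background}\label{sec:background}

\subsection{Nakajima quiver varieties}

Let $Q=(Q_0,Q_1)$ be a finite quiver. Loops and multiple arrows are allowed. Fix vector spaces $V_j$ and $W_j$ of dimensions $\msf v_j$ and $\msf w_j$, and let $G=\prod_jGL(V_j)$, with Lie algebra $\mf g$. Let $\msf T$ be a torus acting on each $W_j$, equipped with a nontrivial character $\hbar^{1/2}$ and with characters $\eta_e$ for $e\in Q_1$. Put
\[
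R^{1/2}=\bigoplus_{e:j\to k}\eta_e\Hom(V_j,V_k)\oplus\bigoplus_j\Hom(W_j,V_j),\qquad R=R^{1/2}\oplus\hbar^{-1}(R^{1/2})^\vee .
\]
A point of $R$ consists of maps $X_e$, $\msf I_j$ and maps $Y_e$, $\msf J_j$ in the opposite directions. The moment map $\msf m:R\to\hbar^{-1}\mf g$ has components
\[
\msf m_j=\sum_{e:k\to j}X_eY_e-\sum_{e:j\to k}Y_eX_e+\msf I_j\msf J_j .
\]

A \emph{subrepresentation} $S$ of a point of $R$ consists of subspaces $S_j\subset V_j$ and $S_\infty\subset\CC$ such that all the maps preserve $\bigoplus_jS_j\oplus\bigoplus_j(W_j\otimes S_\infty)$. For $\theta\in\mathbb R^{Q_0}$ put $\theta_\infty=-\theta\cdot\msf v$ and
\[
\theta(S)=\sum_{j\in Q_0\cup\{\infty\}}\theta_j\dim S_j.
\]
The point is \emph{stable} if $\theta(S)>0$ for every nonzero proper subrepresentation. We always assume that the $\theta_j$, $j\in Q_0$, are linearly independent over $\QQ$. This is harmless, since every stability chamber contains such a $\theta$. Positive stability means that $\theta_j>0$ for all $j\in Q_0$.

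The group $G$ acts freely on the stable locus $R^s$. The quiver variety \cite{N1} is the smooth variety
\[
\mc M=\mc M_\theta(\msf v,\msf w)=(\msf m^{-1}(0)\cap R^s)/G .
\]
Its tangent bundle is induced by the virtual representation $\mc T=R-(1+\hbar^{-1})\mf g$. We use the polarization $\mc T^{1/2}=R^{1/2}-\mf g$.

\subsection{Roots}

Let $\alpha_j$ be the standard basis of $\ZZ^{Q_0}$, and set
\[
(\alpha_j,\alpha_k)=2\delta_{jk}-\#\{e:j\to k\}-\#\{e:k\to j\},\qquad(\omega_j,\alpha_k)=\delta_{jk}.
\]
Put $\lambda=\sum\msf w_j\omega_j$ and $\mu=\lambda-\sum\msf v_j\alpha_j$. If $\mc M$ is nonempty, then
\begin{equation}\label{eq:dim}
\dim\mc M=\msf v\cdot\msf w+\sum_j\msf v_j(\mu,\alpha_j).
\end{equation}
A vertex $i$ without loops gives a reflection $s_i\beta=\beta-(\beta,\alpha_i)\alpha_i$, and we define $s_i\theta$ by $s_i\theta\cdot\beta=\theta\cdot s_i\beta$. The real roots are the images of these $\alpha_i$ under the group generated by the $s_i$. The reflection $s_i$ permutes the positive real roots other than $\alpha_i$.

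\subsection{Koszul complexes}\label{sec:koszul}

We write $K_H(Y)$ for the Grothendieck group of $H$-equivariant coherent sheaves on $Y$. Let $s$ be an invariant section of an equivariant vector bundle on $Y$. Tensoring with its Koszul complex and taking homology defines
\[
s^!:K_H(Y)\to K_H(s^{-1}(0)).
\]
This map commutes with proper pushforward, flat pullback, and multiplication by vector bundles. It satisfies $(s_1\oplus s_2)^!=s_1^!s_2^!$.

\section{A hypergeometric transformation}\label{sec:series}

Let $(x)_d=\prod_{r\geq0}(1-xq^r)/(1-xq^{d+r})$ for $d\in\ZZ$, and define
\[
\{x\}_d=\kappa^{d/2}\frac{(\hbar x)_d}{(qx)_d},\qquad\rho(x)=\frac{\kappa^{1/2}-\kappa^{-1/2}x}{1-x}.
\]
Then $\{x\}_d/\{x\}_{d-1}=\rho(q^dx)$ and $\rho(x)\rho(\kappa/x)=1$. It follows that
\begin{equation}\label{eq:brace}
\{x\}_{n+d}=\{x\}_n\{q^nx\}_d,\qquad\{x\}_d=\{\hbar^{-1}x^{-1}\}_{-d}.
\end{equation}
The $q$-binomial theorem reads $\sum_{d\geq0}\{1\}_dy^d=F(\kappa^{1/2}y)$. From \eqref{eq:E} we get, for all $m\in\ZZ$,
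\begin{equation}\label{eq:Erec}
E_m(y)F(\kappa^{m/2+1}y)=E_{m+1}(\kappa^{1/2}y).
\end{equation}

For variables $x_1,\dots,x_N$ and a decomposition $\{1,\dots,N\}=I\sqcup J$, put
\[
S_I(x;y)=\sum_{d\in\NN^I}y^{|d|}\prod_{a,b\in I}\frac{\{x_a/x_b\}_{d_a}}{\{x_a/x_b\}_{d_a-d_b}}\prod_{a\in I,\,c\in J}\{x_a/x_c\}_{d_a},
\qquad S'_I(x;y)=S_J(x^{-1};y).
\]
The next identity is known \cite{LSW,HLNR,OS}. We include a proof in our normalization.

\begin{proposition}\label{prop:A1}
We have $S_I=E_m(y)\,S'_I$, where $m=|I|-|J|$.
\end{proposition}

\begin{proof}
Every summand is a product of factors $\rho(q^rx_a/x_b)$, because
\begin{equation}\label{eq:ratio}
\frac{\{x\}_{d_a}}{\{x\}_{d_a-d_b}}=\prod_{r=d_a-d_b+1}^{d_a}\rho(q^rx).
\end{equation}
Extend $\rho$ to sums of monomials by $\rho(\sum\omega)=\prod\rho(\omega)$. Let $\vee$ invert $q$ and all the $x_a$, and put
\[
U=\sum_{a=1}^Nx_a,\qquad X_I=\sum_{a\in I}x_a,\qquad\Psi(Z)=\frac q{q-1}Z(U-Z)^\vee .
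\]
Summing geometric progressions shows that the summands of both series have the form
\begin{equation}\label{eq:Psi}
y^{|d|}\rho\big(\Psi(Z)-\Psi(X_I)\big),
\end{equation}
where $Z=\sum_{a\in I}q^{d_a}x_a$ for $S_I$, and $Z=U-\sum_{c\in J}q^{-d_c}x_c$ for $S'_I$. We examine the poles in $x$ of $\Delta_I=S_I-E_mS'_I$.

First let $a\neq b$ lie in $I$, and let $\omega=q^{-j}x_a/x_b$. Put $p=d_a+j$ and $p'=d_b$. By \eqref{eq:ratio}, a summand of $S_I$ contains $\rho(\omega)$ exactly when $0\leq p<p'$, and contains $\rho(\omega^{-1})$ exactly when $j\leq p'<p$. Exchanging $p$ and $p'$ is a bijection between these two sets of summands. It preserves $|d|$ and the restriction of $Z$ to $\omega=1$. By \eqref{eq:Psi}, the remaining factors of two matched summands have the same product on $\omega=1$. Since $\rho(\omega)+\rho(\omega^{-1})$ is constant, the poles cancel. The same argument applies to $S'_I$ and two indices in $J$.

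The other poles are simple and lie on $\omega=1$, where $\omega=q^jx_a/x_c$ with $a\in I$, $c\in J$ and $j\geq1$. The factor $\rho(\omega)$ occurs in $S_I$ when $d_a\geq j$, and in $S_I'$ when $d_c\geq j$. Let $\hat I=(I\setminus\{a\})\cup\{c\}$. On $\omega=1$ we have $q^{d_a}x_a=q^{d_a-j}x_c$ and $q^{-d_c}x_c=q^{-(d_c-j)}x_a$. So the values of $Z$ for the singular summands are exactly the values of $Z$ for all summands of $S_{\hat I}$, respectively $S'_{\hat I}$. The latter summands are regular on $\omega=1$. By \eqref{eq:Psi},
\begin{equation}\label{eq:residue}
\frac{\Delta_I}{\rho(\omega)}=y^j\rho\big(\Psi(X_{\hat I})-\Psi(X_I)-1\big)\,\Delta_{\hat I}\qquad\text{on }\omega=1 .
\end{equation}

We now use induction on $N$, the case $N=0$ being trivial, and then on the power of $y$. Suppose that all the $\Delta_I$ vanish modulo $y^n$. By \eqref{eq:residue}, the coefficient of $y^n$ in $\Delta_I$ is a Laurent polynomial in $x$. It is bounded as any variable tends to $0$ or $\infty$, so it is independent of $x$. Since $\Delta_I(x)=-E_m\Delta_J(x^{-1})$, we may assume that $J$ contains an element $c$. Let $x_c\to\infty$ and use $\rho(0)=\kappa^{1/2}$, $\rho(\infty)=\kappa^{-1/2}$. With $\bar x$ denoting the other variables, we get
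\[
S_I\to S_I(\bar x;\kappa^{1/2}y),\qquad S'_I\to F(\kappa^{m/2+1}y)\,S'_I(\bar x;\kappa^{1/2}y).
\]
By \eqref{eq:Erec} and the case of $N-1$ variables, $\Delta_I\to0$. Hence the coefficient vanishes.
\end{proof}

\section{Reflections of stable quiver representations}\label{sec:stable}

We recall the reflection isomorphism of \cite{Ma,N2} in the form we need.

\subsection{Isolating one vertex}\label{sec:isolate}

Assume that $\mc M\neq\emptyset$, that $i$ has no loops, and that $\theta_i>0$. For $j\neq i$, let $n_j$ be the number of arrows between $i$ and $j$. Put
\[
U=W_i\oplus\bigoplus_{e:j\to i}\eta_e^{-1}V_j\oplus\bigoplus_{e:i\to j}\hbar\eta_eV_j,\qquad N=\dim U,\quad k=\msf v_i,\quad k'=N-k .
\]
Thus $k-k'=-(\mu,\alpha_i)$. Write $G=G^\circ\times GL(V_i)$ and
\[
R=R^\circ\oplus R^i,\qquad R^i=\Hom(U,V_i)\oplus\hbar^{-1}\Hom(V_i,U).
\]
The coordinates on $R^i$ are $f=(\msf I_i,X_e,Y_e):U\to V_i$ and $g=(\msf J_i,Y_e,-X_e):V_i\to U$. Then $\msf m_i=fg$. For $j\neq i$, the arrows at $i$ contribute to $\msf m_j$ minus the sum of the corresponding diagonal blocks of $\xi=gf$. So the components $\msf m_j$ with $j\neq i$ form a map $\msf m^\circ(r,\xi)$ depending only on $r\in R^\circ$ and $\xi\in\hbar^{-1}\End(U)$.

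Stability forces $f$ to be surjective, so $k'\geq0$. Replace $V_i$ by a space $V_i'$ of dimension $k'$, replace $\theta$ by $\theta'=s_i\theta$, and mark the new objects with primes. Then $\mu'=s_i\mu$. Let
\[
\mc X=\{(L,\xi):L\subset U,\ \dim L=k',\ \xi(U)\subset L\subset\ker\xi\},
\]
the cotangent bundle of a Grassmannian. There are $GL(U)\times\CC^\times_\hbar$-equivariant isomorphisms
\begin{equation}\label{eq:X}
\{f\text{ surjective},\ fg=0\}/GL(V_i)\ \cong\ \mc X\ \cong\ \{g'\text{ injective},\ f'g'=0\}/GL(V_i'),
\end{equation}
given by $(f,g)\mapsto(\ker f,gf)$ and $(f',g')\mapsto(\im g',g'f')$.

\begin{proposition}\label{prop:iso}
Under \eqref{eq:X}, $\theta$-stability and $\theta'$-stability define the same open subset $(R^\circ\times\mc X)^s$. Moreover
\[
\mc M_\theta(\msf v,\msf w)\ \cong\ \big(\{\msf m^\circ=0\}\cap(R^\circ\times\mc X)^s\big)/G^\circ\ \cong\ \mc M_{\theta'}(\msf v',\msf w).
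\]
\end{proposition}

\begin{proof}
We have $\theta'_i=-\theta_i$, $\theta'_j=\theta_j+n_j\theta_i$ and $\theta'_\infty=\theta_\infty+\msf w_i\theta_i$. Write a subrepresentation as $(S^\circ,S_i)$, where $S^\circ$ includes $S_\infty$, and let $U_S\subset U$ be the subspace determined by $S^\circ$. The inequalities for which $S^\circ$ is zero or everything say precisely that $f$ is surjective, respectively that $g'$ is injective.

On either side, any other $S^\circ$ extends to a subrepresentation exactly when it is preserved by $r$ and $\xi(U_S)\subset U_S$. Among its extensions, $\theta$ is smallest for $S_i=f(U_S)$, and $\theta'$ is smallest for $S_i'=(g')^{-1}(U_S)$. Both minima equal
\[
\theta(S^\circ)+\theta_i\big(\dim U_S-\dim(U_S\cap L)\big).
\]
So the stability conditions agree. The isomorphisms follow by taking the quotients in stages.
\end{proof}

If $\theta_i<0$, the same argument applies with the two sides exchanged.

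\subsection{The zero-dimensional case}

\begin{lemma}\label{lem:descent}
Suppose that $\mc M$ is nonempty and zero-dimensional, and that $\msf v\neq0$. Then there is a vertex $i$ with $m:=-(\mu,\alpha_i)>0$. Every such vertex has no loops, and
\[
|\msf v'|=|\msf v|-m,\qquad\Phi_\mu^+=\{\alpha_i\}\sqcup s_i\Phi^+_{\mu'},\qquad(\mu,s_i\alpha)=(\mu',\alpha).
\]
Consequently $\mc M$ is a single point, $\msf v$ vanishes at all vertices with loops, and $\sum_{\alpha\in\Phi_\mu^+}m_\alpha=|\msf v|$.
\end{lemma}

\begin{proof}
If $\msf v\cdot\msf w=0$, then $(V,0)$ and $(0,\CC)$ are subrepresentations with opposite values of $\theta$, which contradicts stability. So $\msf v\cdot\msf w>0$, and \eqref{eq:dim} provides $i$. At a vertex with a loop $(\mu,\alpha_i)\geq0$. The formula for $\Phi_\mu^+$ holds because $s_i$ permutes the other positive real roots and $(\mu',\alpha_i)>0$. The last assertions follow by induction from Proposition~\ref{prop:iso}, since $\Phi_\lambda^+=\emptyset$.
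\end{proof}

\section{Vertex functions}\label{sec:vertex}

\subsection{General definitions}

A quasimap to $\mc M$ consists of bundles $\mc V_j$ of ranks $\msf v_j$ on $\PP^1$ and a generically stable section of the associated $R$-bundle which satisfies $\msf m=0$. Its degree is $d=\sum_j(\deg\mc V_j)\alpha_j$. The vertex function \cite[Section 7]{Oko} is
\[
V(z)=\sum_dz^d\ev_{\infty,*}\hat{\mc O}^d_{\vir}.
\]
Here one uses quasimaps which are stable at $\infty$, and the pushforward is defined by localization for the torus $\CC_q^\times$ rotating $\PP^1$. The class $\hat{\mc O}_{\vir}$ is the virtual structure sheaf twisted by a tautological line bundle.

We normalize the twist as in \cite{DJ}: in localization formulas, a Chern root $x$ of $\mc T^{1/2}$ of degree $d$, together with its dual $\hbar^{-1}x^{-1}$, contributes
\begin{equation}\label{eq:normal}
\Big(-\frac q{\hbar^{1/2}}\Big)^d\frac{(\hbar x)_d}{(qx)_d}=(-q^{1/2})^d\{x\}_d.
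\end{equation}
The total degree of $\mc T^{1/2}$ is $\sum_jb_j\deg\mc V_j$, where $b_j=\msf w_j+\sum_{e:k\to j}\msf v_k-\sum_{e:j\to k}\msf v_k$. We absorb the powers of $-q^{1/2}$ by setting
\[
\VV(y)=V(z)\big|_{z_j=(-q^{1/2})^{-b_j}y_j}.
\]
The series $\msf V(z)$ of \cite{DJ,DKL} is obtained from $V(z)$ by $z_j\mapsto(-\hbar^{-1/2})^{b_j}z_j$. Since $2a_j-b_j=-(\mu,\alpha_j)$, the dictionary is
\begin{equation}\label{eq:dictionary}
\msf V(z)=\VV(y),\qquad y_j=\kappa^{b_j/2}z_j,\qquad e^\alpha=\kappa^{-(\mu,\alpha)/2}y^\alpha .
\end{equation}
We expand the coefficients of $\VV$ at $q=0$. They then lie in $K_{\msf T}(\mc M)((q^{1/2}))$, and no localization with respect to $\msf T$ is needed.

\subsection{Localization}

Let $\sigma$ be a cocharacter of $G$, taken up to conjugacy, and let $\deg\sigma\in\ZZ^{Q_0}$ record the sum of its exponents on each $V_j$. It grades every representation of $G\times\msf T$, and we write $d(x)$ for the degree of a weight $x$. Let $P_\sigma$ be the parabolic subgroup with Lie algebra $\mf g_{\geq0}$. The moment map is a section of the bundle with fiber $\hbar^{-1}\mf g_{\geq0}$ on the smooth variety $(R_{\geq0}\cap R^s)/P_\sigma$. Let $\mc F_\sigma$ be its zero locus and put $\mc O^{\vir}_\sigma=\msf m^![\mc O]$. The natural map $\ev:\mc F_\sigma\to\mc M$ is projective, since $\mc F_\sigma$ is closed in a $G/P_\sigma$-bundle over $\mc M$.

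For a graded virtual representation $\mc E$, define
\[
\msf h(\mc E)=\prod_{x\in\mc E,\ d(x)>0}\frac{\{x\}_{d(x)}}{1-\hbar x}
=\prod_{x\in\mc E,\ d(x)>0}\kappa^{d(x)/2}\frac{(q\hbar x)_{d(x)-1}}{(qx)_{d(x)}},
\]
with weights counted with their signed multiplicities. Up to a power of $\kappa^{1/2}$, this is a power series in $q$ with constant term $1$. Its coefficients are virtual representations of the product of $\msf T$ and the Levi quotient of $P_\sigma$. If $\mc E=\mc E^{1/2}+\hbar^{-1}(\mc E^{1/2})^\vee$, then \eqref{eq:brace} gives
\begin{equation}\label{eq:h}
\msf h(\mc E)\prod_{\omega\in\mc E_{<0}}(1-\omega^{-1})=\prod_{x\in\mc E^{1/2}}\{x\}_{d(x)}.
\end{equation}

The following description of the fixed loci is standard; compare \cite{W}.

\begin{proposition}\label{prop:loc}
We have
\[
\VV(y)=\sum_\sigma y^{\deg\sigma}\ev_*\big(\msf h(\mc T)\,\mc O_\sigma^{\vir}\big).
\]
For each $C$, only finitely many $\sigma$ have $\mc F_\sigma\neq\emptyset$ and $\theta\cdot\deg\sigma\leq C$.
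\end{proposition}

\begin{proof}
The bundles of a $\CC_q^\times$-fixed quasimap are equivariant, with trivial action on the fibers at $\infty$. They are classified by the cocharacter $\sigma$ acting at $0$, and their equivariant automorphism group is $P_\sigma$. A weight $x$ of degree $d$ gives a line bundle with cohomology $x(1+q+\dots+q^d)$ if $d\geq0$, and $-x(q^{-1}+\dots+q^{d+1})$ if $d<0$. So the invariant sections of the $R$-bundle form $R_{\geq0}$, and there is no invariant $H^1$.

The fixed locus is therefore $\bigsqcup\mc F_\sigma$. The fixed part of its tangent-obstruction complex is $\mf g_{\geq0}\to R_{\geq0}\to\hbar^{-1}\mf g_{\geq0}$. This is the obstruction theory of a zero locus, so the virtual structure sheaf is $\mc O_\sigma^{\vir}$. A pair of weights $x$ and $\omega=\hbar^{-1}x^{-1}$, of degrees $d>0$ and $-d$, contributes
\[
x(q+\dots+q^d)-\omega(q^{-1}+\dots+q^{1-d})
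\]
to the virtual normal bundle. Together with the twist, this produces all of \eqref{eq:normal} except the factor $1-\omega^{-1}=1-\hbar x$. This gives $\msf h(\mc T)$.

At a point of $\mc F_\sigma$, the spaces $V_{\geq n}$ form subrepresentations $S^{(n)}$, where $S^{(n)}_\infty=\CC$ exactly when $n\leq0$. We have $\theta\cdot\deg\sigma=\sum_{n\in\ZZ}\theta(S^{(n)})$. Every nonzero proper $S^{(n)}$ contributes at least a fixed positive constant. So a bound on the sum bounds the exponents of $\sigma$.
\end{proof}

All products below are taken in the ring of series having finitely many terms $y^d$ with $\theta\cdot d\leq C$, for each $C$. We let $s_i$ act by $y^d\mapsto y^{s_id}$.

\begin{theorem}\label{thm:reflection}
Let $\mc M_\theta(\msf v,\msf w)$ be nonempty and let $i$ be a vertex without loops. Under the isomorphism of Proposition~\ref{prop:iso},
\[
\VV_{\theta,\msf v}(y)=E_{-(\mu,\alpha_i)}\big(y_i^{\sgn\theta_i}\big)\cdot s_i\VV_{s_i\theta,\msf v'}(y).
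\]
\end{theorem}

The proof is given in Section~\ref{sec:proof1}.

\section{Vertex functions for zero-dimensional varieties}\label{sec:zero}

\begin{theorem}\label{thm:product}
For every nonempty zero-dimensional quiver variety $\mc M_\theta(\msf v,\msf w)$,
\[
\VV(y)=\prod_{\alpha\in\Phi_\mu^+}E_{m_\alpha}\big(y^{\sgn(\theta\cdot\alpha)\alpha}\big).
\]
For positive $\theta$ this is the formula of Theorem~\ref{intro1}.
\end{theorem}

\begin{proof}
We use induction on $|\msf v|$, for all $\theta$ at once. If $\msf v=0$, both sides equal $1$. Otherwise choose $i$ as in Lemma~\ref{lem:descent} and apply Theorem~\ref{thm:reflection}. Its prefactor is the factor for $\alpha_i$. Since $s_i\theta\cdot\alpha=\theta\cdot s_i\alpha$, the induction hypothesis identifies $s_i\VV_{s_i\theta,\msf v'}$ with the product of the factors for $s_i\Phi^+_{\mu'}$. The last assertion follows from \eqref{eq:dictionary}, which gives $e^\alpha=\kappa^{m_\alpha/2}y^\alpha$.
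\end{proof}

\begin{example}
Take $D_4$ with trivalent vertex $2$, framing $\msf w=(0,1,0,0)$, dimension $\msf v=(2,4,2,2)$ and positive stability. This framing is not minuscule. We have $\mu=-\omega_2$, so $m_\alpha$ is the coefficient of $\alpha_2$ in $\alpha$. Eight roots contribute $F(e^\alpha)$ to $\msf V$, and the highest root contributes $F(e^\alpha)F(\kappa^{-1}e^\alpha)$.
\end{example}

\begin{example}
Take two vertices joined by two arrows, with $\msf w=(1,0)$ and $\msf v=(4,2)$. Then $(\mu,\alpha_1)=-3$ and $(\mu,\alpha_2)=4$. For positive stability,
\[
\VV(y)=E_3(y_1)\,E_2(y_1^2y_2)\,E_1(y_1^3y_2^2).
\]
\end{example}

\subsection{Relation with 3d mirror symmetry}

Let $\mc M^!$ be the Coulomb branch of $(G,R^{1/2})$ \cite{BFN1}. It is an irreducible affine Poisson variety of dimension $2|\msf v|$. Its coordinate ring is graded by $\pi_1(G)$ and by homological degree, which gives an action of a torus $\msf T^!$. We write the weights of functions as monomials $\kappa^ry^\beta$, normalized as in Section~\ref{sec:B}.

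\begin{theorem}\label{thm:coulomb}
Suppose that $\mc M$ is nonempty and zero-dimensional, and let $p\in\mc M^!$ be a $\msf T^!$-fixed point. Then $\mc M^!$ is nonsingular at $p$, and the character of $T_p^*\mc M^!$ is
\[
\Theta_\mu=\sum_{\alpha\in\Phi_\mu^+}\ \sum_{s=0}^{m_\alpha-1}\kappa^{m_\alpha/2-s}(y^\alpha+y^{-\alpha}).
\]
\end{theorem}

The proof is given in Section~\ref{sec:proof2}. By \cite{OAI}, the coordinate ring of the fixed scheme of a stability cocharacter on $\mc M^!$ is $H^*(\mc M)$. Here this ring is $\CC$, so $p$ exists and is unique. Theorems~\ref{thm:product} and~\ref{thm:coulomb} together give the prediction of \cite{DS1} for every zero-dimensional quiver variety:
\[
\VV(y)=\prod_{\kappa^ry^\beta\in T_p^*\mc M^!,\ \theta\cdot\beta>0}F(\kappa^ry^\beta).
\]

\subsection{Okada's hook formula}

Let $\mc P$ be a connected $d$-complete poset. We use the following facts; see \cite[Section 3]{Pr} and \cite[Section 2]{NO}.
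\begin{enumerate}
\item $\mc P$ has a unique maximal element and a rank function $r$.
\item There is a coloring $c$ of $\mc P$ by the vertices of a tree, called the top tree. The two elements of a covering relation have adjacent colors. Elements with equal or adjacent colors are comparable.
\item Regard the top tree as a Dynkin diagram, and let $\lambda$ be the fundamental weight for the color of the maximal element. List $\mc P$ as $p_1,\dots,p_n$ along a linear extension, from bottom to top. Then $s_{c(p_l)}\cdots s_{c(p_n)}\lambda=\lambda-\sum_{j\geq l}\alpha_{c(p_j)}$ for all $l$.
\item The hook monomial $\zeta[H(p_l)]$, in variables $\zeta_j$ indexed by the colors, is $\zeta^{\beta_l}$ with $\beta_l=s_{c(p_1)}\cdots s_{c(p_{l-1})}\alpha_{c(p_l)}$.
\end{enumerate}
Form $\hat{\mc P}$ by adding a new maximum $\hat1$, whose color is new and is adjacent only to the color of the old maximum. Write $p\sim p'$ when the colors of $p$ and $p'$ are adjacent. A $\mc P$-partition is an order-reversing map $\pi:\hat{\mc P}\to\NN$ with $\pi(\hat1)=0$. Put $f(d;l)=(\hbar^{l+1})_d/(q\hbar^l)_d$. For a pair $p<p'$, abbreviate $d=\pi(p)-\pi(p')$ and $\ell=r(p')-r(p)$. Okada's weight, with $t=\hbar$, is
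\[
W(\pi)=\prod_{p<p',\ p\sim p'}f\big(d;\tfrac{\ell-1}2\big)\prod_{p<p',\ c(p)=c(p')}\frac1{f\big(d;\frac\ell2\big)f\big(d;\frac\ell2-1\big)},
\]
where the pairs are taken in $\hat{\mc P}$.

\begin{theorem}\label{thm:okada}
For every connected $d$-complete poset,
\[
\sum_\pi W(\pi)\prod_{p\in\mc P}\zeta_{c(p)}^{\pi(p)}=\prod_{p\in\mc P}F\big(\zeta[H(p)]\big).
\]
\end{theorem}

We identify the left side with a vertex function. Quiver representations were built from such posets in \cite{DEKM}, and they are used to compute vertex functions in \cite{DJ,DKL,DKK}.

\begin{proof}
Orient the top tree arbitrarily. Let $\msf w$ correspond to $\lambda$, let $\msf v_j=|c^{-1}(j)|$, and take positive stability. For $p\in\mc P$ put
\[
\nu_+(p)=\#\{p'\in\hat{\mc P}:p'>p,\ p'\sim p\}-2\,\#\{p'\in\hat{\mc P}:p'>p,\ c(p')=c(p)\},
\]
and define $\nu_-(p)$ in the same way with $p'<p$. Facts 2 and 3 give
\begin{equation}\label{eq:nu}
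\nu_+(p)=1,\qquad(\mu,\alpha_{c(p)})=\nu_+(p)+\nu_-(p)-2 .
\end{equation}
In particular, exactly two elements of adjacent color lie between consecutive elements of the same color.

Let $V_j$ have basis $c^{-1}(j)$, and let $\hat1$ span the framing. For each covering relation $p\lessdot p'$, let the corresponding arrow of the doubled quiver send $p'$ to a nonzero multiple of $p$. Set all other matrix entries to zero. The moment map applied to $p''$ is a sum over chains $p\lessdot p'\lessdot p''$ with $c(p)=c(p'')$. If there is such a chain, then $p$ and $p''$ are consecutive elements of their color, and there are exactly two such chains. Each $p$ is thus the bottom of at most one equation, and that equation has two terms. We can solve the equations with nonzero scalars from the top down. The resulting representation is generated by the framing, so it is stable.

By fact 3, Proposition~\ref{prop:iso} and Lemma~\ref{lem:descent}, $\mc M$ is a point and $\Phi_\mu^+=\{\beta_1,\dots,\beta_n\}$, with every $m_\alpha=1$. Set $\zeta_j=e^{\alpha_j}$. By fact 4 and Theorem~\ref{thm:product}, $\VV$ is the right side of the identity.

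Now take $\eta_e=\hbar^{-1/2}$ and the trivial action on the framing. The vector $p$ has $\msf T$-weight $\hbar^{(r(\hat1)-r(p)-1)/2}$, so the weights of each $V_j$ are distinct. The scheme $\mc F_\sigma$ is closed in a product of flag varieties of the $V_j$. Its $\msf T$-fixed points are therefore isolated and reduced. They are the filtrations by subrepresentations spanned by basis vectors, that is, the $\mc P$-partitions.

By \eqref{eq:brace}, a pair $p<p'$ with adjacent colors contributes $\{\hbar^{(\ell-1)/2}\}_d$ at the fixed point $\pi$. A pair with equal colors contributes $\{\hbar^{\ell/2}\}_d^{-1}\{\hbar^{\ell/2-1}\}_d^{-1}$. Here $d$ and the exponents of $\hbar$ are nonnegative, so the virtual tangent character contains no trivial weight. Hence the fixed obstruction space vanishes, and virtual localization shows that $\pi$ contributes the product of these factors. By \eqref{eq:nu}, that product is
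\[
W(\pi)\prod_p\kappa^{\pi(p)(\nu_+(p)-\nu_-(p))/2}=W(\pi)\prod_p\kappa^{-\pi(p)(\mu,\alpha_{c(p)})/2}.
\]
By \eqref{eq:dictionary}, $\VV$ is also the left side of the identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:reflection}}\label{sec:proof1}

Exchanging the two varieties and applying $s_i$ turns the case $\theta_i>0$ into the case $\theta_i<0$. So we assume that $\theta_i>0$ and use the notation of Section~\ref{sec:isolate}.

\subsection{Two classes on a common variety}

Fix a cocharacter $\sigma^\circ$ of $G^\circ$. It grades $U$, with $W_i$ in degree $0$. Let $P\subset GL(U)$ be the parabolic subgroup with Lie algebra $\End(U)_{\geq0}$. Choose a homogeneous basis of $U$, with degrees $\delta_1,\dots,\delta_N$, and put $|\delta|=\sum\delta_a$. Let $H$ be the product of the diagonal torus and $\CC_\hbar^\times$, and let $u_1,\dots,u_N$ be the weights of $U$. These are independent variables, whatever the weights of the original torus $\msf T$ may be. The $H$-fixed points of $\mc X$ are indexed by the $k$-element subsets $I\subset\{1,\dots,N\}$. At the point $I$ we have $\xi=0$, and $L$ is spanned by the basis vectors outside $I$. Define
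\[
\mc Z=\{(L,\xi)\in\mc X:\xi\in\End(U)_{\geq0}\}.
\]
For $\gamma\in K_{P\times\CC^\times_\hbar}(\mc Z)$, let $\gamma|_I\in K_H(\mathrm{pt})$ be obtained by pushing $\gamma$ forward to the smooth variety $\mc X$ and restricting to $I$.

\begin{lemma}\label{lem:inj}
If $\gamma|_I=0$ for all $I$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Restriction from $P\times\CC_\hbar^\times$ to a Levi subgroup is an isomorphism in $K$-theory, and restriction from the Levi subgroup to its maximal torus $H$ is injective \cite[Sections 5.2 and 6.1]{CG}. So we may work in $K_H(\mc Z)$.

Choose a Borel subgroup of $P$ containing the diagonal torus. Its orbits on the Grassmannian are the Schubert cells $O_I$. It preserves $\mc Z$, and the fibers of $\mc Z$ over the Grassmannian are vector spaces. Hence the part $\mc Z_I$ of $\mc Z$ over $O_I$ is a vector bundle over $O_I$, and $K_H(\mc Z_I)$ is generated by its structure sheaf. By the localization sequence, the structure sheaves of the closures $\overline{\mc Z_I}$ generate $K_H(\mc Z)$ over $K_H(\mathrm{pt})$.

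The class of $\overline{\mc Z_I}$ restricts to zero at $I'$ unless $O_{I'}\subset\overline{O_I}$. Its restriction at $I$ is nonzero, because $\overline{\mc Z_I}$ is smooth there and $I$ is an isolated fixed point of $\mc X$. So the matrix of restrictions is triangular with nonzero diagonal, and the lemma follows.
\end{proof}

For a cocharacter $\tau$ of $GL(V_i)$, consider the smooth variety
\[
\mc Y_\tau=\{(f,g)\in R^i_{\geq0}:f\text{ surjective}\}/P_\tau ,
\]
where $R^i$ is graded by $(\sigma^\circ,\tau)$. Let $\Gamma_\tau\subset\mc Y_\tau$ be the zero locus of the section $fg$ of $\hbar^{-1}\End(V_i)_{\geq0}$, and put $\mc O_\tau^{\vir}=(fg)^![\mc O]$. The scheme $\Gamma_\tau$ is closed in a flag bundle over $\mc X$, and $gf\in\End(U)_{\geq0}$ on it. So there is a projective map $\pi_\tau:\Gamma_\tau\to\mc Z$. For a cocharacter $\tau'$ of $GL(V_i')$ we make the same definitions, with the condition that $g'$ be injective. Put $\mc T^i=R^i-(1+\hbar^{-1})\End(V_i)$, define $\mc T'^i$ likewise, and set
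\[
\msf c=\sum_\tau y_i^{\deg\tau}\,\pi_{\tau*}\big(\msf h(\mc T^i)\mc O_\tau^{\vir}\big),\qquad
\msf c'=\sum_{\tau'}y_i^{|\delta|-\deg\tau'}\,\pi_{\tau'*}\big(\msf h(\mc T'^i)\mc O_{\tau'}^{\vir}\big).
\]

\begin{lemma}\label{lem:local}
Both sums lie in $K_{P\times\CC^\times_\hbar}(\mc Z)((q^{1/2}))((y_i))$, and $\msf c=E_{k-k'}(y_i)\,\msf c'$.
\end{lemma}

\begin{proof}
The variety $\mc Y_\tau$ is a vector bundle over a closed subvariety of a flag variety of $U$, and $\CC_\hbar^\times$ scales its fibers. So its $H$-fixed points are isolated, and there is one whenever $\mc Y_\tau\neq\emptyset$. As $\tau$ varies, the fixed points over $I$ are indexed by $d\in\NN^I$: the space $V_i$ has weights $u_a$, for $a\in I$, of degrees $\delta_a+d_a$. Likewise, the fixed points of the $\mc Y_{\tau'}$ over $I$ are indexed by $d\in\NN^J$, where $J$ is the complement of $I$. There $V_i'$ has weights $\hbar^{-1}u_c$, for $c\in J$, of degrees $\delta_c-d_c$. In both cases the exponent of $y_i$ is $|d|+\sum_{a\in I}\delta_a$. This proves the first claim.

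We compute $\msf c|_I$ by $H$-localization, one coefficient at a time. At a fixed point, none of $T\mc X$, $T\mc Y_\tau$ and $\hbar^{-1}\End(V_i)_{\geq0}$ contains the trivial weight, and
\[
T\mc X-T\mc Y_\tau+\hbar^{-1}\End(V_i)_{\geq0}=\mc T^i-\mc T^i_{\geq0}=\mc T^i_{<0}.
\]
The fixed point therefore contributes the left side of \eqref{eq:h} for $\mc E=\mc T^i$. Taking $\mc E^{1/2}=\Hom(U,V_i)-\End(V_i)$, we obtain
\[
\prod_{a\in I}\prod_{b=1}^N\{u_a/u_b\}_{\delta_a-\delta_b+d_a}\prod_{a,b\in I}\{u_a/u_b\}^{-1}_{\delta_a-\delta_b+d_a-d_b}.
\]
On the primed side we take $\mc E^{1/2}=\hbar^{-1}\Hom(V_i',U)-\End(V_i')$ and obtain
\[
\prod_{c\in J}\prod_{b=1}^N\{u_b/u_c\}_{\delta_b-\delta_c+d_c}\prod_{b,c\in J}\{u_b/u_c\}^{-1}_{\delta_b-\delta_c+d_c-d_b}.
\]
Put $x_a=q^{\delta_a}u_a$. By \eqref{eq:brace},
\[
\msf c|_I=C_I\,S_I(x;y_i),\qquad\msf c'|_I=C_I\,S_I'(x;y_i),\qquad
C_I=y_i^{\sum_{a\in I}\delta_a}\prod_{a\in I,\,c\in J}\{u_a/u_c\}_{\delta_a-\delta_c}.
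\]
Proposition~\ref{prop:A1} shows that $\msf c-E_{k-k'}(y_i)\msf c'$ restricts to zero at every $I$. Now apply Lemma~\ref{lem:inj} to each coefficient.
\end{proof}

\subsection{Restoring the rest of the quiver}

The group $P_{\sigma^\circ}\times\msf T$ acts on $\mc Z$ through $P\times\CC_\hbar^\times$. On $R^\circ_{\geq0}\times\mc Z$, the map $\msf m^\circ$ takes values in $\hbar^{-1}\mf g^\circ_{\geq0}$. Let $\mc F^\circ$ be the quotient by $P_{\sigma^\circ}$ of the stable part of its zero locus. By Proposition~\ref{prop:iso}, $\mc F^\circ$ is closed in a $G^\circ/P_{\sigma^\circ}$-bundle over $\mc M$. Define
\[
\Xi_{\sigma^\circ}:K_{P\times\CC_\hbar^\times}(\mc Z)((q^{1/2}))\to K_{\msf T}(\mc M)((q^{1/2}))
\]
as the composite of the following operations:
\begin{enumerate}
\item restrict the group to $P_{\sigma^\circ}\times\msf T$ and pull back to $R^\circ_{\geq0}\times\mc Z$;
\item apply $(\msf m^\circ)^!$, for the bundle $\hbar^{-1}\mf g^\circ_{\geq0}$;
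\item restrict to the stable locus and descend to $\mc F^\circ$;
\item multiply by $\msf h(\mc T^\circ)$, where $\mc T^\circ=R^\circ-(1+\hbar^{-1})\mf g^\circ$, and push forward to $\mc M$.
\end{enumerate}
This map is linear over $\ZZ[\hbar^{\pm1/2}]((q^{1/2}))$. By Proposition~\ref{prop:iso}, it is the same for the two presentations of $\mc M$.

\begin{lemma}\label{lem:Xi}
For $\sigma=(\sigma^\circ,\tau)$ we have
\[
\ev_*\big(\msf h(\mc T)\mc O_\sigma^{\vir}\big)=\Xi_{\sigma^\circ}\,\pi_{\tau*}\big(\msf h(\mc T^i)\mc O_\tau^{\vir}\big).
\]
The same holds on the primed side.
\end{lemma}

\begin{proof}
Impose the equation $\msf m_i=0$ first and $\msf m^\circ=0$ second. This presents $\mc F_\sigma$ as the quotient by $P_{\sigma^\circ}$ of the stable part of the zero locus of $\msf m^\circ$ in $R^\circ_{\geq0}\times\Gamma_\tau$. It presents $\mc O_\sigma^{\vir}$ as the descent of $(\msf m^\circ)^!(\mc O\boxtimes\mc O_\tau^{\vir})$. Both $\msf m^\circ$ and the stable locus are pulled back along the projective map
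\[
\mathrm{id}\times\pi_\tau:R^\circ_{\geq0}\times\Gamma_\tau\to R^\circ_{\geq0}\times\mc Z .
\]
By Section~\ref{sec:koszul} and flat base change, operations 1--3 commute with this pushforward. The lemma now follows from $\msf h(\mc T)=\msf h(\mc T^\circ)\msf h(\mc T^i)$ and the projection formula. The argument on the primed side is identical.
\end{proof}

We have $|\delta|=\sum_{j\neq i}n_j(\deg\sigma^\circ)_j$, and hence
\[
s_i\big(\deg\sigma^\circ+(\deg\tau')\alpha_i\big)=\deg\sigma^\circ+(|\delta|-\deg\tau')\alpha_i.
\]
Write $\msf c_{\sigma^\circ}$ and $\msf c'_{\sigma^\circ}$ to show the dependence on $\sigma^\circ$. Proposition~\ref{prop:loc} and Lemma~\ref{lem:Xi} give
\[
\VV_{\theta,\msf v}=\sum_{\sigma^\circ}y^{\deg\sigma^\circ}\,\Xi_{\sigma^\circ}(\msf c_{\sigma^\circ}),\qquad
s_i\VV_{s_i\theta,\msf v'}=\sum_{\sigma^\circ}y^{\deg\sigma^\circ}\,\Xi_{\sigma^\circ}(\msf c'_{\sigma^\circ}).
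\]
Both sums converge by the last part of Proposition~\ref{prop:loc}. Since $k-k'=-(\mu,\alpha_i)$, Lemma~\ref{lem:local} completes the proof of Theorem~\ref{thm:reflection}.\qed

\begin{remark}
A descendant built from the $V_j$ with $j\neq i$ only adds a factor in operation 4. So Theorem~\ref{thm:reflection} also holds with such descendants.
\end{remark}

\section{Proof of Theorem~\ref{thm:coulomb}}\label{sec:proof2}

We will find $2|\msf v|$ homogeneous functions whose matrix of Poisson brackets is invertible at $p$. By Lemma~\ref{lem:descent}, loops play no role.

\subsection{Reduction to a Poisson subalgebra}\label{sec:B}

Consider the algebra
\[
\mc L=\CC\big[x_{j,r},\,u_{j,r}^{\pm1},\,(x_{j,r}-x_{j,s})^{-1}\big]\qquad(j\in Q_0,\ 1\leq r,s\leq\msf v_j,\ s\neq r),
\]
in which $\{x_{j,r},u_{j,r}\}=u_{j,r}$ and all other brackets among the $x$ and $u$ vanish. Put $A_j(t)=\prod_r(t-x_{j,r})$. Let $B_j(t)$ and $C_j(t)$ be the polynomials of degree less than $\msf v_j$ with
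\begin{equation}\label{eq:BC}
B_j(x_{j,r})=u_{j,r}\prod_{e:j\to l}A_l(x_{j,r}),\qquad
C_j(x_{j,r})=-u_{j,r}^{-1}x_{j,r}^{\msf w_j}\prod_{e:l\to j}A_l(x_{j,r}).
\end{equation}
By \cite[Section 5]{BFN1} and \cite[Appendix A]{BFN2}, $\CC[\mc M^!]$ is a Poisson subalgebra of $\mc L$ which contains the coefficients of all $A_j$, $B_j$ and $C_j$. (The coefficients of $B_j$ and $C_j$ are, up to sign, dressed minuscule monopole operators.) Let $\mc B$ be the Poisson subalgebra generated by these coefficients.

The grading gives $x_{j,r}$ the weight $\kappa$ and $u_{j,r}$ the weight $\kappa^{b_j/2}y_j$. The bracket has weight $\kappa^{-1}$. If we give $t$ the weight $\kappa$, then $A_j$, $B_j$ and $C_j$ have weights
\begin{equation}\label{eq:weights}
\kappa^{\msf v_j},\qquad\kappa^{N_j/2}y_j,\qquad\kappa^{N_j/2}y_j^{-1},\qquad\text{where }N_j=2\msf v_j+(\mu,\alpha_j).
\end{equation}
The graded Poisson algebra $\mc B$ does not depend on the orientation of $Q$. Indeed, reversing an arrow $j\to l$ amounts to using $u_{j,r}A_l(x_{j,r})$ and $u_{l,s}/A_j(x_{l,s})$ in place of $u_{j,r}$ and $u_{l,s}$, and these satisfy the same Poisson relations.

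Call a homomorphism $\chi:\mc B\to\CC$ of commutative algebras a \emph{fixed point} if it kills all elements of nontrivial weight. If $\mf n=\ker\chi$, then $\chi\{\cdot,\cdot\}$ is a skew form on $\mf n/\mf n^2$.

\begin{proposition}\label{prop:B}
Suppose that $\mc M$ is nonempty and zero-dimensional. For every fixed point $\chi$ of $\mc B$, the space $\mf n/\mf n^2$ has a graded subspace of character $\Theta_\mu$ on which the skew form is nondegenerate.
\end{proposition}

This implies Theorem~\ref{thm:coulomb}. Take $\chi$ to be evaluation at $p$. The map $\mf n/\mf n^2\to T_p^*\mc M^!$ preserves the skew forms, so it is injective on the given subspace. By Lemma~\ref{lem:descent}, that subspace has dimension $2|\msf v|=\dim\mc M^!$. The ideal of the singular locus of $\mc M^!$ is preserved by all derivations \cite{Se}. The singular locus is therefore a Poisson subvariety of smaller dimension, and the bracket has rank less than $2|\msf v|$ at each of its points. So $p$ is nonsingular, and the subspace is all of $T_p^*\mc M^!$.

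We prove the proposition by induction on $|\msf v|$, the case $\msf v=0$ being trivial. Choose $i$ and $m=k-k'>0$ as in Lemma~\ref{lem:descent}, and orient all arrows at $i$ towards $i$. Write $A,B,C,x_r,u_r$ for $A_i,B_i,C_i,x_{i,r},u_{i,r}$, and put
\[
\Pi(t)=t^{\msf w_i}\prod_{j\neq i}A_j(t)^{n_j}.
\]
Then $B(x_r)=u_r$ and $C(x_r)=-\Pi(x_r)/u_r$. So $D=(\Pi+BC)/A$ is a polynomial with coefficients in $\mc B$. Since $\deg\Pi=k+k'$, we have $\deg D<k$. Thus
\begin{equation}\label{eq:M}
M(t)=\begin{pmatrix}A&B\\C&D\end{pmatrix}\qquad\text{satisfies}\qquad\det M=\Pi,\qquad\chi(M)=\begin{pmatrix}t^k&0\\0&t^{k'}\end{pmatrix}.
\end{equation}
The reflection will exchange the roles of $A$ and $D$. We work in an algebraic closure $\Bbbk$ of the fraction field of $\mc L$, to which the bracket extends uniquely.

\subsection{A canonical transformation}

Formula \eqref{eq:skl} below is the Sklyanin bracket, and the use of the roots of a matrix entry as coordinates is his separation of variables \cite{Sk}. See \cite{FPT} for the relation with Coulomb branches.

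\begin{lemma}\label{lem:skl}
We have
\begin{equation}\label{eq:skl}
\{M_{ab}(s),M_{cd}(t)\}=\frac{M_{ad}(s)M_{cb}(t)-M_{cb}(s)M_{ad}(t)}{s-t}.
\end{equation}
Let $j\neq i$, $\xi=x_{j,r}$ and $n=n_j$, and put $\gamma=\gamma_{j,r}=C(\xi)/A(\xi)=D(\xi)/B(\xi)$. Then $\gamma\neq0$, and
\begin{equation}\label{eq:dxi}
\partial_\xi M_{1d}(t)=0,\qquad\partial_\xi M_{2d}(t)=-n\,\frac{M_{2d}(t)-\gamma M_{1d}(t)}{t-\xi}.
\end{equation}
Here $\gamma$ is defined only when $n>0$. When $n=0$, $M$ is independent of $\xi$ and we read $\gamma^n$ as $1$.
\end{lemma}

\begin{proof}
By Lagrange interpolation, the values of $B$ and $C$ at a root of $\Pi$ are nontrivial linear combinations of the $u_r$ and the $u_r^{-1}$, respectively. So they are nonzero. The two expressions for $\gamma$ agree because $\Pi(\xi)=0$.

Since $A$ and $B$ are coprime, a polynomial matrix $\dot M$ with $\deg\dot M_{21}<k$ is determined by its first row and by $\tr(M^{-1}\dot M)$. The matrix proposed in \eqref{eq:dxi} is polynomial and satisfies the degree bound. It has the correct first row, and the trace is $-n/(t-\xi)=\partial_\xi\log\Pi$. This proves \eqref{eq:dxi}.

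For fixed $a,b,s$, the right side of \eqref{eq:skl} is the matrix
\[
\dot M(t)=\frac{M(t)e_{ba}M(s)-M(s)e_{ba}M(t)}{s-t},
\]
where $e_{ba}$ is a matrix unit. It has degree less than $k$ in $t$, and $\tr(M^{-1}\dot M)=0$. The left side has the same properties, because $\Pi$ commutes with $M$. So for each $a,b$ it suffices to check \eqref{eq:skl} for $c=1$. As \eqref{eq:skl} is antisymmetric, it suffices to check it for $a=c=1$.

Clearly $\{A(s),A(t)\}=0$. The formula for $\{A(s),B(t)\}$ holds at each $t=x_r$, where both sides equal $-u_rA(s)/(s-x_r)$. Finally write $B=\sum u_r\ell_r$ in the Lagrange basis. Then $\{B(s),x_r\}=-u_r\ell_r(s)$ and $\{B(s),u_r\}=-u_r\ell_r(s)\,(\partial_tB)(x_r)$. Applying $\{B(s),\cdot\}$ to $B(x_r)=u_r$ shows that $\{B(s),B(t)\}$ vanishes at each $t=x_r$. So it is zero.
\end{proof}

\begin{lemma}\label{lem:canonical}
The roots $x_a'$ of $D$ are simple, and $u_a':=C(x_a')\neq0$. The pairs $(x_a',u_a')$, together with the pairs
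\[
\big(x_{j,r},\ u'_{j,r}:=u_{j,r}\gamma_{j,r}^{-n_j}\big)\qquad(j\neq i),
\]
satisfy the same Poisson relations as the pairs $(x,u)$ in $\mc L$.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $D\neq0$. A common root of $C$ and $D$ would be a root of $\Pi$, and $C$ does not vanish there. So $u_a'\neq0$. By \eqref{eq:skl},
\[
\{D(s),C(t)\}\big|_{s=x_a'}=\frac{u_a'D(t)}{x_a'-t}\neq0.
\]
A derivation applied to the coefficients of $D$ gives a polynomial vanishing at every multiple root of $D$. Hence $x_a'$ is simple, and
\[
\{x_a',C(t)\}=\frac{u_a'\,D(t)}{(t-x_a')\,(\partial_tD)(x_a')}.
\]
At $t=x_b'$ this equals $\delta_{ab}u_a'$. Since $\{D(s),D(t)\}=\{C(s),C(t)\}=0$, the chain rule gives the required relations among the $x_a'$ and $u_a'$.

The $x_{j,r}$ with $j\neq i$ commute with $M$ and with each $\gamma$, and $u_{j,r}$ does so when $n_j=0$. It remains to treat the brackets of the $u'_{j,r}$ with $n_j>0$. Use the notation of Lemma~\ref{lem:skl}. Since $M(\xi)$ has rank one, \eqref{eq:skl} gives
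\begin{equation}\label{eq:gamma}
\{\log\gamma,M_{2d}(t)\}=\frac{M_{2d}(t)-\gamma M_{1d}(t)}{t-\xi},\qquad
\{\log\gamma,A(t)\}=-\frac{A(t)-\gamma^{-1}C(t)}{t-\xi}.
\end{equation}
Also $\{\log u_{j,r},\cdot\}=-\partial_\xi$. Comparing with \eqref{eq:dxi}, we see that $u'_{j,r}$ commutes with $C(t)$ and $D(t)$, and so with all $x_a'$ and $u_a'$.

Let $\tilde\xi,\tilde n,\tilde\gamma$ belong to a second such index. Equations \eqref{eq:dxi} and \eqref{eq:gamma} give
\[
\partial_\xi\log\tilde\gamma=n\,\frac{1-\gamma/\tilde\gamma}{\xi-\tilde\xi},\qquad
\{\log\gamma,\log\tilde\gamma\}=-\frac{2-\gamma/\tilde\gamma-\tilde\gamma/\gamma}{\xi-\tilde\xi}.
\]
The bracket of the logarithms of the two elements $u'$ is therefore
\[
\tilde n\,\partial_\xi\log\tilde\gamma-n\,\partial_{\tilde\xi}\log\gamma+n\tilde n\{\log\gamma,\log\tilde\gamma\}=0.\qedhere
\]
\end{proof}

\subsection{The reflection homomorphism}

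The degree of $D$ may exceed $k'$, so we single out the $k'$ roots which vanish at $\chi$. Adjoin to $\mc B$ the coefficients of a monic polynomial $A'$ of degree $k'$ and of a polynomial $\epsilon$ of degree at most $m$, subject to $D=A'\epsilon$. Then invert the determinants of multiplication by $\epsilon$ modulo $A'$ and modulo each $A_j$. Call the resulting algebra $\mc B_1$.

Since $\epsilon$ is invertible modulo $A'$, the Jacobian of the equations $D=A'\epsilon$ is invertible. So $\mc B_1$ is \'etale over $\mc B$, and it inherits the bracket. It is graded, with $A'(t)$ of weight $\kappa^{k'}$ and $\epsilon(t)$ of weight $1$. By \eqref{eq:M}, $\chi$ extends to a fixed point $\chi_1$ of $\mc B_1$ with $A'\mapsto t^{k'}$ and $\epsilon\mapsto1$. The cotangent space at $\chi_1$, with its grading and skew form, is again $\mf n/\mf n^2$.

Let $\mc B'\subset\mc L'$ be the algebras attached to $\msf v'$, with generating polynomials $A_j',B_j',C_j'$. Let $\msf e$ and $\msf f$ be the coefficients of $t^{k-1}$ in $B$ and $C$, and write $\ad\msf e=\{\msf e,\cdot\}$. The formulas below are modeled on Lusztig's braid group operators.

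\begin{lemma}\label{lem:phi}
There is a Poisson homomorphism $\phi:\mc B'\to\mc B_1$ such that
\[
A_i'\mapsto A',\qquad B_i'\mapsto C\bmod A',\qquad C_i'\mapsto B\bmod A',
\]
and such that, for $j\neq i$ and $n=n_j$,
\[
A_j'\mapsto A_j,\qquad B_j'\mapsto\epsilon^{-n}\,\frac{(\ad\msf e)^nB_j}{n!}\bmod A_j,\qquad C_j'\mapsto\frac{(-\ad\msf f)^nC_j}{n!}.
\]
It sends elements of weight $\kappa^ry^\beta$ to elements of weight $\kappa^ry^{s_i\beta}$.
\end{lemma}

\begin{proof}
As $\mc B_1$ is \'etale over the domain $\mc B$, it embeds in $\mc B_1\otimes_{\mc B}\Bbbk$, which is a finite product of copies of $\Bbbk$. The embedding is Poisson. The proposed images lie in $\mc B_1$, so it suffices to construct $\phi$ with values in each copy of $\Bbbk$.

There $A'$ has roots $x_1',\dots,x_{k'}'$, which are among the roots of $D$. By Lemma~\ref{lem:canonical}, the pairs $(x_a',u_a')$ with $a\leq k'$ and the pairs $(x_{j,r},u'_{j,r})$ define a Poisson homomorphism $\mc L'\to\Bbbk$. We compute the images of the generators from \eqref{eq:BC}. The value of $B_i'$ at $x_a'$ is $C(x_a')$, and that of $C_i'$ is $-\Pi(x_a')/C(x_a')=B(x_a')$. At $\xi=x_{j,r}$, the values of $B_j'$ and $C_j'$ are
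\[
B_j(\xi)\Big(\frac{A'(\xi)}{\gamma A(\xi)}\Big)^n=\epsilon(\xi)^{-n}B_j(\xi)\Big(\frac{B(\xi)}{A(\xi)}\Big)^n
\qquad\text{and}\qquad C_j(\xi)\gamma^n.
\]
This is what we want if $n=0$, so let $n>0$.

By \eqref{eq:skl}, $\{\msf e,A(t)\}=B(t)$ and $\{\msf e,B(t)\}=0$. Both $\xi$ and $B_j(\xi)/A(\xi)^n$ commute with $\msf e$. Hence
\[
(\ad\msf e)^nB_j(\xi)=n!\,B_j(\xi)\big(B(\xi)/A(\xi)\big)^n.
\]
Similarly, $\{\msf f,A(t)\}=-C(t)$ and $\{\msf f,C(t)\}=0$, so $\{\msf f,\gamma\}=\gamma^2$. By \eqref{eq:dxi}, $\{\msf f,u_{j,r}\}=n\gamma u_{j,r}$. Both $\xi$ and $u_{j,r}C_j(\xi)$ commute with $\msf f$. Hence $\{\msf f,C_j(\xi)\gamma^l\}=(l-n)C_j(\xi)\gamma^{l+1}$, and
\[
(-\ad\msf f)^nC_j(\xi)=n!\,C_j(\xi)\gamma^n.
\]
This proves the formulas.

The operators $\ad\msf e$ and $\ad\msf f$ have weights $\kappa^{-m/2}y_i$ and $\kappa^{-m/2}y_i^{-1}$. We have $N_i'=N_i$, $N_j'=N_j-n_jm$ and $s_i\alpha_j=\alpha_j+n_j\alpha_i$. So the claim about weights holds on the generators by \eqref{eq:weights}, and hence on $\mc B'$.
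\end{proof}

\subsection{Matching with roots}

By Lemma~\ref{lem:phi}, $\chi_1\circ\phi$ is a fixed point of $\mc B'$. The induction hypothesis gives a nondegenerate subspace of its cotangent space with character $\Theta_{\mu'}$. Since $\phi$ is Poisson, it carries this subspace isomorphically onto a nondegenerate subspace $H_1\subset\mf n/\mf n^2$ with character $s_i\Theta_{\mu'}$.

By \eqref{eq:M} and \eqref{eq:skl},
\[
\chi\{B(s),C(t)\}=\frac{s^kt^{k'}-s^{k'}t^k}{s-t}=(st)^{k'}\big(s^{m-1}+s^{m-2}t+\dots+t^{m-1}\big).
\]
So the coefficients of $t^{k'},\dots,t^{k-1}$ in $B$ and $C$ span a nondegenerate subspace $H_2\subset\mf n/\mf n^2$ of dimension $2m$. By \eqref{eq:weights}, its character is $\sum_{s=0}^{m-1}\kappa^{m/2-s}(y_i+y_i^{-1})$.

The skew form pairs only opposite powers of $y$, and $y_i^{\pm1}$ does not occur in $H_1$. Hence $H_1$ and $H_2$ are orthogonal, and $H_1\oplus H_2$ is nondegenerate. Its character is $\Theta_\mu$ by Lemma~\ref{lem:descent}. This proves Proposition~\ref{prop:B}, and with it Theorem~\ref{thm:coulomb}.\qed

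\end{document}
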